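\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\sT{{\cal T}}
\def\sC{{\cal C}}
\def\eps{\varepsilon}
\def\M#1{{\rm({\bf M}$_{#1}$)}}

\begin{document}

\title{\Large\bf Random Pursuit for Random Walks\\ with Arbitrary Step Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk on the line is chased by $N$ independent copies of itself. We determine the step distributions for which finitely many pursuers make the $p$-th moment of the capture time finite, and show that the number needed is then bounded in terms of $p$ alone. For symmetric steps, the mean capture time is finite exactly when the variance is finite and $N\ge4$. We also prove that the decay exponent of the survival probability either stays bounded as $N\to\infty$ or is asymptotic to $\kappa\log N$ with an explicit $\kappa\in[1/4,1]$. Every such $\kappa$ occurs, and the Brownian value $1/4$ is the smallest.
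\end{abstract}

\bigskip
\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary 60G50, 60G40; Secondary 60F10, 60G52

\bigskip\noindent
{\bf Keywords and phrases}: random pursuit, capture time, survival probability, exit time from a cone, heavy tails, concave majorant.

\section{Introduction}

In the random pursuit problem, a prey and $N$ pursuers move independently on the line according to the same law, and the prey is captured when a pursuer passes it. The capture time is the exit time of an $(N+1)$-dimensional process from a polyhedral cone, and its distribution is explicit only in a few cases. Two questions have guided the subject. How many pursuers are needed to make the mean capture time finite? How does the decay of the survival probability depend on $N$ when $N$ is large?

Both questions have been answered for Brownian particles. There the probability of survival up to time $t\ge1$ is comparable to $t^{-\theta^B_N}$, where $\theta_N^B$ is determined by a spherical Dirichlet eigenvalue \cite{DB}. Bramson and Griffeath \cite{BG} showed that the mean capture time is infinite for $N\le3$ and conjectured that it is finite for $N\ge4$. Li and Shao \cite{LS1} proved this for $N\ge5$, and Ratzkin and Treibergs \cite{RT} for $N=4$. Kesten \cite{K} proved that $\theta_N^B$ has order $\log N$ and conjectured that the ratio converges. The limit
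\begin{equation}\label{e:quarter}
\lim_{N\to\infty}\theta_N^B/\log N=1/4
\end{equation}
was predicted in \cite{KR} and established in \cite{LS2}. See \cite{Mo} for other Gaussian processes, and \cite{Bi} for recent work on three Brownian pursuers.

The theory of random walks in cones \cite{Mc,DW1,DW2} transfers the Brownian exponent to walks with enough moments. It requires a moment of order at least $2\theta_N^B$, so \eqref{e:quarter} is obtained in this way only for steps with moments of all orders. The results of \cite{CDPW} on walks with infinite variance require an isotropic stable limit, which a vector of independent walks does not have. As far as we know, both questions have remained open for general steps, and the second one even for stable steps.

In this paper we answer them with no assumption on the step distribution. Let $X$ be a real random variable that is not almost surely constant. Let $S^i_n=X^i_1+\dots+X^i_n$, $i\ge0$, be independent random walks with steps distributed as $X$, and put
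$$
\tau_N:=\inf\Big\{n\ge1:\max_{1\le i\le N}S^i_n>S^0_n\Big\},\qquad u_N(n):=\P(\tau_N>n).
$$
Since we assume no regularity, we use two exponents,
$$
\underline\theta_N:=\liminf_{n\to\infty}\frac{-\log u_N(n)}{\log n},\qquad
\overline\theta_N:=\limsup_{n\to\infty}\frac{-\log u_N(n)}{\log n}.
$$
We call $\underline\theta_N$ the decay exponent. It equals $\sup\{p\ge0:\E\tau_N^p<\infty\}$.

Our first result, Theorem \ref{T:univ}, does not depend on the law of $X$. For all $n,N\ge1$,
\begin{equation}\label{e:univ}
u_N(n)\ge (e^3n)^{-(\ell+32\log\ell+32)},\qquad\hbox{where } \ell:=\log(N+2).
\end{equation}
The coefficient $1$ of $\ell$ cannot be lowered.

Whatever the law of $X$, each gap $S^0-S^i$ is a symmetric one-dimensional walk. By \cite{P}, the time it needs to travel a distance $r$ is of order
\begin{equation}\label{e:Phi}
\Phi(r):=\Big(\E\Big[1\wedge\frac{(X-X')^2}{r^2}\Big]\Big)^{-1},\quad r>0,\qquad \Phi(0):=\Phi(0+),
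\end{equation}
where $X'$ is an independent copy of $X$. For $p>0$ consider the condition
$$
\E\big[\Phi(X^+)^p\big]<\infty. \eqno({\bf M}_p)
$$
We write \M{\infty} when \M{p} holds for every $p$. In Theorem \ref{T:mom} we find a number $N_0(p)$, depending only on $p$, such that
\begin{equation}\label{e:crit}
\hbox{\M{p}}\quad\Longleftrightarrow\quad \E\tau_N^p<\infty\ \hbox{ for some }N
\quad\Longleftrightarrow\quad \E\tau_{N_0(p)}^p<\infty .
\end{equation}
For symmetric steps, Corollary \ref{C:sym} states that $\E\tau_N<\infty$ if and only if $\E X^2<\infty$ and $N\ge4$.

If \M{\infty} fails, then $\underline\theta_N$ is bounded by \eqref{e:crit}. For example, if $X$ is attracted to a stable law with positive jumps, then both exponents equal $1-(1+o(1))/N$; see Theorem \ref{T:stable}. To describe what happens under \M{\infty}, let
$$
G(x):=1-(1-x)e^x,\qquad H(\lambda):=\E\,G(-\lambda|X|),\quad\lambda>0.
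$$
The function $H$ is continuous and strictly increasing, with $H(0+)=0$. It is familiar from the lower tail estimates of Jain and Pruitt \cite{JP}. For a nonnegative non-decreasing function $\varphi$ put
$$
\sT\varphi(\lambda):=\sup_{0<u<1}\,u\int_u^1\frac{\varphi(\lambda v)}{v^2}\,dv,
$$
and define
\begin{equation}\label{e:kappa}
j(x):=\sT H\big(H^{-1}(x)\big),\qquad
\kappa(n):=\frac1{\log n}\int_{1/n}^{H(1)}\frac{j(x)}{x^2}\,dx .
\end{equation}
All limit points of $\kappa(n)$ lie in $[1/4,1]$. Theorem \ref{T:final} states that, under \M{\infty},
\begin{equation}\label{e:main}
\lim_{N\to\infty}\ \limsup_{n\to\infty}\ \Big|\frac{-\log u_N(n)}{\log N\,\log n}-\kappa(n)\Big|=0 .
\end{equation}
For $\alpha$-stable steps without positive jumps, the constant that replaces $1/4$ in \eqref{e:quarter} is $\alpha^{\alpha/(1-\alpha)}$; see Corollary \ref{C:rv}.

The idea of separating the prey from the pursuers by a deterministic curve comes from the Brownian case \cite{K,KR}. In Section \ref{S:3} we construct such a curve from the Laplace transform of a truncated step, and bound the relative entropy that the prey spends to follow it. Section \ref{S:4} proves \eqref{e:crit}. Necessity is a one-big-jump argument of the kind used in \cite{DW1}, and sufficiency uses time blocks whose lengths adapt to the jumps of the prey. Section \ref{S:5} treats stable limits with positive jumps. The upper bound on $u_N(n)$ in \eqref{e:main} is derived in Section \ref{S:6} from the Poisson description of concave majorants \cite{AP}. The matching lower bound is in Section \ref{S:7}.

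We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, $a^+=a\vee0$, and $S_n=S^0_n$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants. The constants $C_0$ and $C_1$ are absolute. When the steps are distributed as another variable $Z$, the survival probability is denoted by $u_N^Z(n)$.

\section{Setting and preliminary estimates}\label{S:2}

By \eqref{e:Phi}, the function $\Phi$ is continuous, non-decreasing and unbounded, and $\Phi\ge1$. Moreover,
\begin{equation}\label{e:sub}
\Phi(r)/r^2 \hbox{ is non-increasing, and hence }\sqrt{\Phi(r+r')}\le\sqrt{\Phi(r)}+\sqrt{\Phi(r')}.
\end{equation}
Adding a constant to $X$ therefore changes neither $\tau_N$, nor $\Phi$, nor the validity of \M{p}.

We use two classical facts repeatedly. If $m$ is a median of $\xi$ and $\xi'$ is an independent copy of $\xi$, then $\P(|\xi-m|>r)\le2\P(|\xi-\xi'|>r)$. By Harris's inequality, events that are monotone in the same direction in each of finitely many independent real variables are positively correlated.

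Let $m_n$ be a median of $S_n$. The following estimates are standard; compare \cite{P}.

\begin{lemma}\label{L:basic}
Let $n\ge1$ and $r>0$.
\begin{itemize}
\item[\rm(i)] $\P(\max_{k\le n}|S^0_k-S^1_k|>r)\le n/\Phi(r)$.
\item[\rm(ii)] $\P(\Phi(|S_n-m_n|)>yn)\le2/y$ whenever $yn>\Phi(0)$.
\item[\rm(iii)] If $0$ is a median of $X$, $q\ge2$ and $\Phi(r)>8n$, then
$$\P(S_n-m_n>(2q+1)r)\le n\P(X>r)+(n/\Phi(r))^q.$$
\item[\rm(iv)] There is $C_0\ge1$ such that $\P(S^0_n-S^1_n>r)\ge1/4$ whenever $n\ge C_0\Phi(r)$.
\end{itemize}
\end{lemma}

\pf For (i), discard the steps of $S^0-S^1$ that exceed $r$ in absolute value and apply Kolmogorov's inequality to the rest. Part (ii) follows from (i) and symmetrization, with $r$ chosen so that $\Phi(r)=yn$.

For (iii), let $\widehat S_n$ be the sum of the steps clipped to $[-r,r]$. Symmetrization gives $\P(|X|>r)\le2/\Phi(r)$ and ${\rm Var}\,\widehat S_n\le v:=2nr^2/\Phi(r)$. Hence
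$$\P(|S_n-\E\widehat S_n|>r)\le4n/\Phi(r)<1/2,$$
so that $|m_n-\E\widehat S_n|\le r$. If no step exceeds $r$, then $S_n\le\widehat S_n$. The centered clipped steps are at most $2r$, so Bennett's inequality yields
$$\P(\widehat S_n-\E\widehat S_n>2qr)\le\big(ev/(4qr^2)\big)^q\le(n/\Phi(r))^q.$$

Part (iv) follows from symmetry and Esseen's inequality \cite{E}, which states that $\sup_x\P(x\le S_n\le x+r)\le c\sqrt{\Phi(r)/n}$ with an absolute constant $c$. \qed

Part (ii) with $n=1$ shows that \M{p} always holds for $p<1$. If $\E X^2<\infty$, then $\Phi(r)\asymp1+r^2$, and \M{p} means $\E(X^+)^{2p}<\infty$. When the variance is infinite, \M{1} forces the positive jumps to be negligible.

\begin{lemma}\label{L:negl}
If $\E X^2=\infty$ and \M{1} holds, then $\Phi(r)\,\E[1\wedge(X^+/r)^2]\to0$ as $r\to\infty$.
\end{lemma}

\pf We have $\Phi(r)/r^2=1/\E[(X-X')^2\wedge r^2]\to0$. By \eqref{e:sub}, $\Phi(r)(1\wedge x^2/r^2)\le\Phi(x)$ for all $x\ge0$. Now use dominated convergence. \qed

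Next we fix the notation for exponential tilts. Call a non-constant random variable $Z$ {\it capped} if, for some $b$, we have $Z\le b$ and $\pi:=\P(Z=b)>0$. Put
$$
\Lambda(\lambda):=\log\E e^{\lambda Z},\qquad s(\lambda):=\frac{\Lambda(\lambda)}{\lambda},\qquad
D(\lambda):=\lambda\Lambda'(\lambda)-\Lambda(\lambda).
$$
Let $Q_\lambda$ be the law with density $e^{\lambda z-\Lambda(\lambda)}$ with respect to the law of $Z$. Its relative entropy is $D(\lambda)$. The function $D$ increases continuously and strictly from $D(0+)=0$ to $D(\infty)=\log(1/\pi)$. We set $D^{-1}(x):=\infty$ for $x\ge D(\infty)$. Also,
\begin{equation}\label{e:sprime}
s'(\lambda)=D(\lambda)/\lambda^2,\qquad s(\infty)=b.
\end{equation}

The function $F_\lambda(x):=xs(\lambda)-\Lambda(x)$ is continuous and strictly concave on $[0,\lambda]$, and vanishes at both ends. Its maximum point $\mu(\lambda)$ solves $\Lambda'(\mu)=s(\lambda)$, so it increases with $\lambda$. By \eqref{e:sprime}, $F_\lambda(u\lambda)=u\int_u^1D(\lambda v)v^{-2}dv$. Therefore
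\begin{equation}\label{e:TD}
D(\mu(\lambda))=F_\lambda(\mu(\lambda))=\sT D(\lambda).
\end{equation}
Finally, if $\varphi\ge0$ is non-decreasing, then so is $\sT\varphi$, and
\begin{equation}\label{e:Tb}
(1-u)\varphi(u\lambda)\le\sT\varphi(\lambda)\le\varphi(\lambda)\qquad\hbox{for }0<u<1.
\end{equation}

\section{A distribution-free lower bound}\label{S:3}

For $N\ge1$ and $\eps\in(0,1]$, put
\begin{equation}\label{e:par}
\ell:=\log(N+2),\quad y:=1+\log\ell,\quad L:=\ell+5y/\eps,\quad L':=(1+1/\ell)L.
\end{equation}
For a capped variable $Z$, let $\omega(\lambda):=(\mu(\lambda)+\eps\lambda)\wedge\lambda$ and $\omega(\infty):=\infty$. The function
$$
J_\eps(x):=D\big(\omega(D^{-1}(x))\big)
$$
is non-decreasing, and $J_\eps(x)\le x$. The choice $\eps=1$ suffices for \eqref{e:univ}. Small $\eps$ will be needed in Section \ref{S:7}.

\begin{prop}\label{P:low}
For every capped $Z$ and all $n,N\ge1$,
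$$
-\log u_N^Z(n)\le2\log(1/\pi)+\Big(1+\frac1\ell\Big)\sum_{k=1}^{n-1}J_\eps(L'/k)+6y\log(en).
$$
\end{prop}

\pf In this proof all walks have steps $Z^i_k$ distributed as $Z$.

{\it Step 1: the curve.} Let $t_0=0$, $t_1=1$ and $t_{i+1}=n\wedge\lceil(1+1/\ell)t_i\rceil$, stopping at $t_m=n$. Then $m\le2+2\ell\log n$, so
\begin{equation}\label{e:m}
me^{-y}\le\log(en).
\end{equation}
We call $(t_{i-1},t_i]$ the $i$-th window. Put $\lambda_1=\infty$ and $\lambda_{i+1}=D^{-1}(L/t_i)$, and let $s_i=s(\lambda_i)$ and $w_i=1/\lambda_i$. Then $0=w_1\le w_2\le\cdots$. If $\lambda_{i+1}<\infty$, then \eqref{e:sprime} gives
$$
t_i(s_i-s_{i+1})\ge t_iD(\lambda_{i+1})(w_{i+1}-w_i)=L(w_{i+1}-w_i).
$$
If $\lambda_{i+1}=\infty$, all three expressions vanish. Let $g$ be the continuous function with $g(0)=0$ and slope $s_i$ on the $i$-th window. For $k$ in that window, summation by parts yields
\begin{equation}\label{e:g}
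g(k)=ks_i+\sum_{1\le i'<i}t_{i'}(s_{i'}-s_{i'+1})\ge ks_i+Lw_i.
\end{equation}

{\it Step 2: the pursuers.} If $\lambda_i<\infty$, then $\exp(\lambda_i(S_k-ks_i))$ is a martingale. By the maximal inequality, the event
\begin{equation}\label{e:lion}
S_k\le ks_i+(\log N+y)w_i\qquad\hbox{for all }k\le n
\end{equation}
has probability at least $1-e^{-y}/N$. If $\lambda_i=\infty$, it is certain. By Harris's inequality and \eqref{e:m}, all $N$ pursuers satisfy \eqref{e:lion} for all $i\le m$ with probability at least
$$(1-e^{-y}/N)^{Nm}\ge(en)^{-2}.$$

{\it Step 3: the prey.} In the windows with $w_i=0$, we require every step of the prey to equal $b=s_i$. This has probability $e^{-D(\infty)}$ per step.

For $l\in\mathbb Z$, let $I_l$ be the set of integers in the windows with $2^{l-1}<w_i\le2^l$. These sets are disjoint intervals, and at most $m$ of them are nonempty. Writing $i(k)$ for the window containing $k$, define the independent events
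$$
A_l:=\Big\{\sum_{k'\in I_l,\,k'\le k}\big(Z^0_{k'}-s_{i(k')}\big)\ge-\frac{y2^l}{\eps}\ \hbox{ for all }k\in I_l\Big\}.
$$
Let $\Q$ make the steps $Z_k^0$, $k\in I_l$, independent with laws $Q_{\omega(\lambda_{i(k)})}$. With $\lambda=\lambda_{i(k)}$ and $\omega=\omega(\lambda)$,
$$
\E_\Q\, e^{-\eps\lambda(Z^0_k-s(\lambda))}=\exp\big(F_\lambda(\omega)-F_\lambda(\omega-\eps\lambda)\big)\le1.
$$
Indeed, either $\omega-\eps\lambda$ is the maximum point of $F_\lambda$, or $F_\lambda(\omega)=0$. By Jensen's inequality, the bound persists when $\eps\lambda$ is replaced by $\eps2^{-l}\le\eps\lambda$. The maximal inequality for supermartingales now gives $\Q(A_l)\ge1-e^{-y}$.

The relative entropy of $\Q$ is at least that of its restriction to $\{A_l,A_l^c\}$. The latter is at least $-\Q(A_l)\log\P(A_l)-(y+1)e^{-y}$. Since $(1-e^{-y})^{-1}\le1+1/\ell$, we get
\begin{equation}\label{e:Al}
-\log\P(A_l)\le\Big(1+\frac1\ell\Big)\Big(\sum_{k\in I_l}D(\omega(\lambda_{i(k)}))+(y+1)e^{-y}\Big).
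\end{equation}

{\it Step 4: conclusion.} Suppose that the prey meets all the requirements of Step 3. Summing a geometric series and using \eqref{e:g}, we obtain for $k$ in the $i$-th window
$$
S^0_k\ge g(k)-4yw_i/\eps\ge ks_i+(\log N+y)w_i.
$$
So the prey survives if the pursuers satisfy \eqref{e:lion}.

For $i\ge1$ and $k\in(t_i,t_{i+1}]$ we have $k-1<(1+1/\ell)t_i$, and hence $D(\omega(\lambda_{i+1}))\le J_\eps(L'/(k-1))$. The first step contributes $\log(1/\pi)$. By \eqref{e:m}, the last terms in \eqref{e:Al} add up to at most $4y\log(en)$. Step 2 contributes at most $2y\log(en)$. \qed

To apply the proposition to $X$, choose $b$ with
\begin{equation}\label{e:b}
\P(X>b)\le\frac1{2Nn}\le\P(X\ge b),
\end{equation}
and let $Z=X\wedge b$. With probability at least $1/2$, no pursuer makes a step larger than $b$ up to time $n$. On this event, survival for the truncated walks implies survival for the original ones. This event and survival for the truncated walks both decrease in the steps of the pursuers. Harris's inequality therefore gives
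\begin{equation}\label{e:trunc}
u_N(n)\ge\tfrac12u_N^Z(n).
\end{equation}

\begin{thm}\label{T:univ}
Inequality \eqref{e:univ} holds for every step distribution and all $n,N\ge1$.
\end{thm}

\pf If $Z$ is constant, then $u_N^Z(n)=1$ and \eqref{e:trunc} suffices. Otherwise use \eqref{e:trunc} and Proposition \ref{P:low} with $\eps=1$:
\begin{align*}
-\log u_N(n)&\le\log2+2\log(2Nn)+\big((1+1/\ell)^2(\ell+5y)+6y\big)\log(en)\\
&\le2\ell+(\ell+32y)\log(en)\ \le\ (\ell+32y)\log(e^3n).
\end{align*}
\qed

\section{Condition \M{p} and its consequences}\label{S:4}

We first show that the prey is unlikely to stay ahead of many nearby pursuers.

\begin{lemma}\label{L:cap}
Let $M\ge1$ be an integer, $r>0$ and $t\ge2C_0M\Phi(r)$. Then
$$
\P\Big(S^0_t+r\ge\max_{1\le i\le N}S^i_t\Big)\le(3/4)^M+\frac M{N+1}.
$$
\end{lemma}

\pf Split $\{1,\dots,t\}$ into $M$ blocks, each of length at least $C_0\Phi(r)$. Let $S^{(l)}$ be obtained from $S^0_t$ by independently resampling the steps of the $l$-th block. The differences $S^{(l)}-S^0_t$ are independent. By Lemma \ref{L:basic}(iv), one of them exceeds $r$, except with probability at most $(3/4)^M$. When it does, the event in the statement implies $S^{(l)}>\max_{1\le i\le N}S^i_t$. For each $l$, this last event has probability at most $1/(N+1)$ by exchangeability. \qed

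\begin{lemma}\label{L:Y}
Suppose that $0$ is a median of $X$ and \M{p} holds. For integers $t>\Phi(0)$ put
$$
\eta(t):=\sqrt{\Phi(|S_t-m_t|)/t},\qquad Y(t):=1\vee\big(\Phi((S_t-m_t)^+)/t\big).
$$
Then $\E\eta(t)\le3$. Moreover, there are $a,c_p>0$ depending only on $p$, and a function $\eps(t)\downarrow0$ as $t\to\infty$, such that
$$
\E[Y(t)^p;\,Y(t)>z]\le c_pz^{-a}+\eps(t)\qquad\hbox{for all } z\ge1.
$$
\end{lemma}

\pf Lemma \ref{L:basic}(ii) gives $\E\eta(t)\le1+\int_1^\infty2x^{-2}dx=3$. It also gives the second claim for $p<1$, with $a=1-p$.

Let $p\ge1$, $q=p+1$ and $c=(2q+1)^2$. For $z\ge9c$, apply Lemma \ref{L:basic}(iii) with $\Phi(r)=zt/c$. By \eqref{e:sub},
$$
\P(Y(t)>z)\le t\,\P\big(c\,\Phi(X^+)/t\ge z\big)+(c/z)^q.
$$
Integration yields
$$
\E[Y(t)^p;Y(t)>z]\le c^pt^{1-p}\,\E\big[\Phi(X^+)^p;\,\Phi(X^+)\ge t\big]+qc^q/z.
$$
Take the first term as $\eps(t)$, and $a=1$. The range $1\le z<9c$ is covered by enlarging $c_p$. \qed

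\begin{thm}\label{T:mom}
For every $p>0$ there is an integer $N_0(p)$ with the following property, whatever the law of $X$. If \M{p} holds, then $\E\tau_N^p<\infty$ for all $N\ge N_0(p)$. If \M{p} fails, then $\E\tau_N^p=\infty$ for all $N$.
\end{thm}

\pf We may assume that $0$ is a median of $X$.

{\it Necessity.} For large $n$ choose $r$ with $\Phi(r)=2Nn$. The prey survives to time $n$ if $X^0_1>r$, $X^i_1\le0$ for $1\le i\le N$, and no gap subsequently changes by more than $r$. By Lemma \ref{L:basic}(i),
$$
u_N(n)\ge2^{-N-1}\P(X>r)\ge2^{-N-1}\P\big(\Phi(X^+)>2Nn\big).
$$
So $\E\tau_N^p<\infty$ implies \M{p}.

{\it Sufficiency.} We will choose integers $K\ge2$, $N\ge32p$ and $T_0>\Phi(0)$, in this order. Only $T_0$ will depend on the law of $X$. Put $\gamma=16p/N\le1/2$.

Define stopping times $n_k$ and integers $T_k$ recursively, starting from $n_0=0$. Given $n_k$ and $T_k$, let $t=KT_k$ and $n_{k+1}=n_k+t$. Let $\Delta^i=S^i_{n_{k+1}}-S^i_{n_k}$, and put
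$$
Y=1\vee\frac{\Phi((\Delta^0-m_t)^+)}t,\qquad \eta_i=\sqrt{\frac{\Phi(|\Delta^i-m_t|)}t},\qquad T_{k+1}=\lceil tY\rceil.
$$
Given the past up to time $n_k$, the variables $Y,\eta_1,\dots,\eta_N$ are independent, with the laws in Lemma \ref{L:Y}. We write $\E_k$ for the corresponding conditional expectation. Set
$$
\rho_{i,k}:=1\vee\sqrt{\Phi\big((S^0_{n_k}-S^i_{n_k})^+\big)/T_k},\qquad
W_k:=T_k^p\,\1_{\{\tau_N>n_k\}}\prod_{i=1}^N\rho_{i,k}^\gamma.
$$
We claim that, for suitable parameters,
\begin{equation}\label{e:contr}
\E_kW_{k+1}\le W_k/2.
\end{equation}
This will finish the proof. Indeed, $T_{k+1}\ge2T_k$ gives $n_{k+1}\le2KT_k$, so
$$
\E\tau_N^p\le\sum_{k\ge0}\E\big[n_{k+1}^p;\,\tau_N>n_k\big]\le(2K)^p\sum_{k\ge0}\E W_k\le2(2KT_0)^p.
$$

By \eqref{e:sub}, $\rho_{i,k+1}\le K^{-1/2}\rho_{i,k}+1+\eta_i$. Hence
$$
W_{k+1}\le W_k\,(2K)^p\,Y^pR\,\1_{\{\tau_N>n_{k+1}\}},\qquad
R:=\prod_{i=1}^N\Big(K^{-1/2}+\frac{1+\eta_i}{\rho_{i,k}}\Big)^\gamma.
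$$
Since $2\gamma\le1$, Jensen's inequality gives
\begin{equation}\label{e:R}
(\E_kR^2)^{1/2}\le\prod_{i=1}^N\big(K^{-1/2}+4/\rho_{i,k}\big)^\gamma\le5^{16p}.
\end{equation}
We take $T_0$ so large that $\eps(T_0)\le K^{-2p}$, and distinguish two cases.

Suppose first that $\rho_{i,k}>K^{1/4}$ for at least $N/2$ indices $i$. Then the product in \eqref{e:R} is at most $5^{16p}K^{-\gamma N/8}=5^{16p}K^{-2p}$. Since $Y$ is conditionally independent of $R$,
\begin{equation}\label{e:A}
\E_kW_{k+1}\le(2K)^p\,5^{16p}(c_p+2)K^{-2p}\,W_k.
\end{equation}

Otherwise, at least $N/2$ of the gaps at time $n_k$ are at most $r$, where $r$ is the largest solution of $\Phi(r)=\sqrt K\,T_k$. Let $M=\lfloor\sqrt K/(2C_0)\rfloor$. By Lemma \ref{L:cap}, the conditional probability of $\{\tau_N>n_{k+1}\}$ is at most $(3/4)^M+2M/N$. Split according to whether $Y\le z:=K^{2p/a}$. The Cauchy--Schwarz inequality, \eqref{e:R} and Lemma \ref{L:Y} give
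\begin{equation}\label{e:B}
\E_kW_{k+1}\le(2K)^p\,5^{16p}\Big(z^p(3/4)^{M/2}+z^p\sqrt{2M/N}+(c_p+1)K^{-2p}\Big)W_k.
\end{equation}

Choose $K=K(p)$ so large that $M\ge1$, the factor in \eqref{e:A} is at most $1/2$, and the first and third terms in \eqref{e:B} together contribute at most $1/4$. For all $N$ beyond some $N_0(p)$, the second term also contributes at most $1/4$. This proves \eqref{e:contr}. \qed

When the variance is finite, the exact number of pursuers is the Brownian one. No higher moment is needed.

\begin{prop}\label{P:four}
If $\E X^2<\infty$, then $\E\tau_N<\infty$ if and only if $N\ge4$.
\end{prop}

\pf Assume $\E X=0$ and $\E X^2=1$. For independent Brownian motions $B^i$, let
$$A_K:=\{1+B^0_t-B^i_t\ge0\hbox{ for all }t\le K,\ 1\le i\le N\}.$$
Then $\P(A_K)\asymp K^{-\theta^B_N}$ for $K\ge1$ by \cite{DB}, and $\theta_4^B>1$ by \cite{RT}.

We also need the known inequality $\theta_3^B<1$. To see it, note that for $N=3$ the pursuit cone in the hyperplane $\sum x_i=0$ strictly contains the circular cone with axis $(3,-1,-1,-1)$ and half-aperture $\arccos(1/\sqrt3)$. The latter has exponent $1$, because it is a nodal domain of a quadratic harmonic polynomial. Strict monotonicity of the principal eigenvalue gives the claim.

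Let $N=4$. By H\"older's inequality we can fix an integer $K$ with
$$\E\big[(1+\max_i|B^0_K-B^i_K|)^2;\,A_K\big]\le1/4.$$
Donsker's theorem and the uniform integrability of $S_n^2/n$ provide an integer $r_0$ such that, for all integers $r\ge r_0$,
$$
\E\Big[\big(r+\lceil\max_i|S^0_{Kr^2}-S^i_{Kr^2}|\rceil\big)^2;\ r+S^0_k-S^i_k\ge0\hbox{ for all }k\le Kr^2\hbox{ and }i\Big]\le r^2/2.
$$
Let $n_0=0$ and $n_{k+1}=n_k+Kr_k^2$. Here $r_{k+1}-r_k$ is the largest absolute increment of a gap from time $n_k$ to time $n_{k+1}$, rounded up. All gaps at time $n_k$ are at most $r_k$. Hence $\E[r_k^2;\tau_4>n_k]\le2^{-k}r_0^2$, and $\E\tau_4\le2Kr_0^2$.

Let $N=3$. Suppose that all gaps are at least an integer $r$. Consider the event that the prey survives $K^2r^2$ further steps and ends with all gaps at least $Kr$. By Harris's inequality and Donsker's theorem, its probability is at least $cK^{-2\theta_3^B}$ for large $r$, where $c>0$ does not depend on $K$. Fix an integer $K\ge2$ for which this bound is at least $K^{-2}$. With positive probability, all gaps exceed any given $r_0$ before capture. Iterating, we get $u_3(K^{2k}r_0^2)\ge c'K^{-2k}$ for all $k$. So $nu_3(n)\not\to0$, and $\E\tau_3=\infty$.

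The other values of $N$ follow by monotonicity. \qed

\begin{cor}\label{C:sym}
If $X$ is symmetric, then $\E\tau_N<\infty$ if and only if $\E X^2<\infty$ and $N\ge4$.
\end{cor}

\pf We have $1/\Phi(r)\le4\E[1\wedge(X/r)^2]=8\E[1\wedge(X^+/r)^2]$. By Lemma \ref{L:negl}, \M{1} fails when $\E X^2=\infty$. Now apply Theorem \ref{T:mom} and Proposition \ref{P:four}. \qed

\section{Stable limits with positive jumps}\label{S:5}

For the walks in this section, \M{p} holds exactly when $p<1$. The rate at which the exponents approach $1$ does not depend on the stable law. The proof uses Feller's cyclic shift argument \cite[Section XII.6]{F}. See \cite{GS} for fluctuation identities in cones.

\begin{thm}\label{T:stable}
Suppose that $\P(|X|>x)$ is regularly varying with index $-\alpha$, $0<\alpha<2$, and that $\P(X>x)/\P(|X|>x)$ has a positive limit. Then, as $N\to\infty$,
$$
1-\frac1{N+1}\le\underline\theta_N\le\overline\theta_N\le1-\frac{1-o(1)}N.
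$$
\end{thm}

\pf Call a sequence of vectors $x_1,\dots,x_n\in\R^{N+1}$ admissible if all the sums $x_k+\dots+x_n$ lie in the convex cone $\{z:z_0\ge\max_iz_i\}$. By time reversal, the first $n$ step vectors form an admissible sequence with probability $u_N(n)$. Final segments and concatenations of admissible sequences are admissible. So the times $n$ at which this event occurs form a possibly terminating renewal process $\sigma_1<\sigma_2<\cdots$.

By the same two properties, if $\sigma_m=n$, then exactly $m$ of the $n$ cyclic shifts are admissible, namely those ending at a renewal time. Let $q_n$ be the probability that some cyclic shift is admissible. Cyclic invariance gives $q_n=\sum_m(n/m)\P(\sigma_m=n)$. Therefore
$$
U(z):=\sum_{n\ge0}u_N(n)z^n=\exp\Big(\sum_{n\ge1}\frac{q_n}nz^n\Big),\qquad
nu_N(n)=\sum_{k=1}^nq_ku_N(n-k).
$$
We show below that $\liminf q_n>0$. Since $q_n\ge u_N(n)>0$, it follows that $\inf_nq_n>0$. As $u_N$ is non-increasing, we get $nu_N(n)\asymp\sum_{k<n}u_N(k)\asymp U(1-1/n)$. Hence
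$$
1-\limsup_nq_n\le\underline\theta_N\le\overline\theta_N\le1-\liminf_nq_n.
$$
Ties at time $n$ have vanishing probability, so $q_n\le\P(S_n^0\ge\max_iS^i_n)\to1/(N+1)$.

To bound $q_n$ from below, reverse time again and start the cyclic shift at the largest step of the prey. This gives $q_n\ge n\P(X^0_1>V_n)$, where
$$
V_n:=\max_{2\le k\le n}X^0_k\ \vee\max_{1\le i\le N,\ 1\le k\le n}\big(S^i_k-(S^0_k-X^0_1)\big)
$$
is independent of $X_1^0$. Choose $a_n$ with $n\P(X>a_n)\to1$. After a common centering and division by $a_n$, the walks converge jointly to independent stable processes $Y^i$ on $[0,1]$, whose L\'evy measure gives mass $x^{-\alpha}$ to $(x,\infty)$. Thus $V_n/a_n$ converges in law to
$$V:=\zeta\vee\max_{1\le i\le N}\sup(Y^i-Y^0),$$
where $\zeta>0$ is the largest positive jump of $Y^0$. By Fatou's lemma, $\liminf q_n\ge\E V^{-\alpha}>0$.

Let $V^*:=\max_{1\le i\le N}\sup Y^i$. Then $V\le V^*+\zeta+\sup(-Y^0)$, and the last two terms do not depend on $N$. By \cite{W}, $\P(\sup Y^1>x)\sim\P(Y^1_1>x)\sim x^{-\alpha}$. So $N(V^*)^{-\alpha}$ converges in law to a standard exponential variable. A second application of Fatou's lemma gives $\liminf_NN\,\E V^{-\alpha}\ge1$. \qed

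\section{Upper bound estimates under condition \M{\infty}}\label{S:6}

We begin with the functions defined in \eqref{e:kappa}. Since $G(-x)/x^2=\int_0^1ve^{-vx}dv$ decreases in $x$,
\begin{equation}\label{e:Hsc}
v^2H(\lambda)\le H(v\lambda)\le H(\lambda)\qquad\hbox{for }0<v\le1.
\end{equation}
Put $\kappa_\alpha:=\alpha^{\alpha/(1-\alpha)}$ for $0\le\alpha\le2$, with $\kappa_0=1$ and $\kappa_1=1/e$. This is a continuous function of $\alpha$, and $\kappa_2=1/4$.

\begin{lemma}\label{L:kappa}
We have $x/4\le j(x)\le x$, so all limit points of $\kappa(n)$ lie in $[1/4,1]$. If $H$ is regularly varying at $0$ with index $\alpha\in[0,2]$, then $\kappa(n)\to\kappa_\alpha$.
\end{lemma}

\pf The first claim follows from \eqref{e:Hsc} with $u=1/2$, and from \eqref{e:Tb}. If $\alpha>0$, then $H(\lambda v)/H(\lambda)\to v^\alpha$ uniformly in $v\in(0,1]$. Hence
$$\frac{\sT H(\lambda)}{H(\lambda)}\to\sup_{0<u<1}u\int_u^1v^{\alpha-2}dv=\kappa_\alpha.$$
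If $\alpha=0$, the limit is $1$ by \eqref{e:Tb}. \qed

If $\E X^2<\infty$, then $H(\lambda)\sim\lambda^2\E X^2/2$, so $\kappa(n)\to1/4$ however $X$ is centered. In that case we assume from now on that $\E X=0$.

The next lemma shows that, under \M{\infty}, the entropy function of a truncated step is close to $H$ on all the relevant scales.

\begin{lemma}\label{L:comp}
Assume \M{\infty} and let $\eps\in(0,1)$. Suppose that $\P(X>b_n)\to0$ and that $\P(X\ge b_n)\ge n^{-A}$ for some $A$ and all large $n$. Let $\Lambda_n$ and $D_n$ correspond to $Z=X\wedge b_n$, which is capped for large $n$. Put
$$j_n(x):=\sT D_n(D_n^{-1}(x)),\qquad \lambda_n^*:=H^{-1}(n^{-\eps/2}).$$
\begin{itemize}
\item[\rm(i)] $D_n/H\to1$ uniformly on $(0,\lambda_n^*]$. For large $n$ we also have $\lambda^2\Lambda_n''(\lambda)\le C_1D_n(\lambda)$ on this interval.
\item[\rm(ii)] Fix $c>0$. For large $n$ we have $D_n^{-1}(c/t)\le\lambda_n^*$ for all $t\ge n^\eps$, and
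$$
\kappa(n)-\eps-o(1)\le\frac1{c\log n}\int_{n^\eps}^nj_n(c/t)\,dt\le\kappa(n)+o(1).
$$
\end{itemize}
\end{lemma}

\pf (i) Let $\lambda\in(0,\lambda_n^*]$ depend on $n$ in an arbitrary way, and let $m$ be a median of $X$. Then $\lambda\to0$, and $b_n\ge m$ for large $n$. Since $G(x)\asymp1\wedge x^2$ for $x\le1$, symmetrization and \eqref{e:sub} give
$$
H(\lambda)\asymp\E[1\wedge\lambda^2X^2]\asymp1/\Phi(1/\lambda)\qquad\hbox{for }\lambda\le1.
$$
For every $p$ we have $\Phi(b_n^+)^pn^{-A}\le\E\Phi(X^+)^p$. Thus $\Phi(b_n^+)=n^{o(1)}=o(\Phi(1/\lambda))$. By \eqref{e:sub}, it follows that $\lambda b_n^+\to0$. In particular $\lambda Z\le1$ for large $n$.

Let $M:=\E e^{\lambda Z}$, so that $M\to1$. A direct calculation gives
\begin{equation}\label{e:DG}
D_n(\lambda)=\frac{\E G(\lambda Z)}M+1-\frac1M-\log M=\frac{\E G(\lambda Z)}M+O\big((M-1)^2\big).
\end{equation}
It suffices to show that $\E G(\lambda Z)\sim H(\lambda)$ and $(M-1)^2=o(H(\lambda))$.

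Suppose that $\E X^2<\infty$. Then $b_n>0$ for large $n$, $|Z|\le|X|$, and $Z\to X$ in $L^2$. Dominated convergence gives $\E G(\lambda Z)\sim\lambda^2\E X^2/2$. Moreover, $M-1=\lambda\E Z+O(\lambda^2)=o(\lambda)$.

Suppose that $\E X^2=\infty$, so that $\lambda^2=o(H(\lambda))$. On $\{X\le b_n\wedge0\}$ we have $G(\lambda Z)=G(-\lambda|X|)$. On the complement, both $|X|$ and $|Z|$ are at most $X^++|m|$. Lemma \ref{L:negl} therefore gives $\E G(\lambda Z)=H(\lambda)+o(H(\lambda))$. For every $B>0$, the Cauchy--Schwarz inequality yields
$$
|M-1|\le2\E[1\wedge\lambda|Z|]\le2\lambda(B+|m|)+2\sqrt{\P(|X|>B)\,\E[1\wedge\lambda^2X^2]}.
$$
As $B$ is arbitrary, $(M-1)^2=o(H(\lambda))$.

Finally, $\lambda^2\Lambda_n''(\lambda)\le\E[(\lambda Z)^2e^{\lambda Z}]/M$, and $x^2e^x/G(x)$ is bounded for $x\le1$. Together with \eqref{e:DG}, this proves (i).

(ii) Fix $\vartheta\in(1,2)$. By (i), for large $n$ and $x\le cn^{-\eps}$,
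$$H^{-1}(x/\vartheta)\le D_n^{-1}(x)\le H^{-1}(\vartheta x)\le\lambda_n^*.$$
Hence $\vartheta^{-1}j(x/\vartheta)\le j_n(x)\le\vartheta j(\vartheta x)$. For fixed $c'>0$,
$$\int_{n^\eps}^nj(c'/t)\,dt=c'\int_{c'/n}^{c'/n^\eps}\frac{j(x)}{x^2}\,dx.$$
Since $0\le j(x)\le x$, this lies between $c'(\kappa(n)-\eps)\log n-O(1)$ and $c'\kappa(n)\log n+O(1)$. Take $c'=c\vartheta^{\pm1}$ and let $\vartheta\downarrow1$. \qed

We will use the following theorem from \cite{AP}. Consider a random walk $\widetilde S$ with continuous step distribution, and an independent time $T$ with $\P(T=k)=(1-q)q^k$, $k\ge0$. Then the pairs (length, increment) of the faces of the concave majorant of $\widetilde S$ on $[0,T]$ form a Poisson process on $\{1,2,\dots\}\times\R$ with intensity
\begin{equation}\label{e:AP}
k^{-1}q^k\,\P(\widetilde S_k\in dx).
\end{equation}

\begin{prop}\label{P:up}
Assume \M{\infty} and let $\eps\in(0,1/4)$. For every sufficiently large $N$, as $n\to\infty$,
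$$
\frac{-\log u_N(n)}{\log n}\ge\frac{1-3\eps}{(1+\eps)^2}\,(\kappa(n)-\eps)\log N-\frac2\eps-o(1).
$$
\end{prop}

\pf Choose $b_n$ with $\P(X>b_n)\le n^{-N}\le\P(X\ge b_n)$, and let $Z=X\wedge b_n$. Truncation lowers the pursuers, and it changes the prey with probability at most $n^{1-N}$. Hence $u_N(n)\le u_N^Z(n)+n^{1-N}$, and for large $N$ it is enough to prove the estimate for $u_N^Z(n)$.

From now on the walks have steps distributed as $Z$. We use Lemma \ref{L:comp}, and omit the index $n$ from $\Lambda$ and $D$. Put
$$
L_0:=(1-3\eps)\log N,\qquad f(t):=\inf_{\lambda>0}\big(ts(\lambda)+L_0/\lambda\big),\quad t\ge0.
$$
Then $f(0)=0$. For $t\ge n^\eps$, \eqref{e:sprime} shows that the infimum is attained at $\lambda_t:=D^{-1}(L_0/t)$. Using $\lambda_t$ to bound $f(t')$, we get
\begin{equation}\label{e:fconc}
f(t)-f(t')\ge(t-t')\,s(\lambda_t)\qquad\hbox{for }0\le t'<t.
\end{equation}

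{\it Step 1: one pursuer.} Let $n^\eps\le k\le n$, and choose $\lambda$ with $kD(\lambda)=(1-2\eps)\log N$. When the steps have law $Q_\lambda$, the variable $\xi=\lambda S_k-k\Lambda(\lambda)$ has mean $(1-2\eps)\log N$ and variance at most $C_1\log N$. For large $N$, it lies in $(L_0,(1-\eps)\log N)$ with probability at least $1/2$. Since $\xi>L_0$ implies $S_k>f(k)$, undoing the tilt gives $\P(S_k>f(k))\ge N^{\eps-1}/2$.

Subtract from the steps of the pursuers independent variables that are uniform on $[0,\delta]$, and call the new walks $\widetilde S^i$. Their step distribution is continuous. If $\delta=\delta(n)>0$ is small enough, then
\begin{equation}\label{e:cram}
\P(\widetilde S^i_k>f(k))\ge N^{\eps-1}/4\qquad\hbox{for }n^\eps\le k\le n.
\end{equation}

{\it Step 2: conditioning on the pursuers.} Stop each $\widetilde S^i$ at an independent geometric time $T_i$ with $q=1-1/n$. Let
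$$E:=\{S^0_k\ge\widetilde S^i_k\hbox{ for all }k\le T_i,\ 1\le i\le N\}.$$
Since $\P(T_i\le n)\ge1/2$, we have $u_N^Z(n)\le2^N\P(E)$.

Let $\sC$ be the least concave majorant, on $[0,T]$ with $T=\max_iT_i$, of all the points $(k,\widetilde S^i_k)$ with $k\le T_i$. Put $\sigma_k=\sC(k)-\sC(k-1)$. We claim that, for any $\nu_1,\dots,\nu_T\ge0$ determined by the stopped pursuers,
\begin{equation}\label{e:cheb}
\P(E\mid\hbox{pursuers})\le\exp\Big(-\sum_{k=1}^T\big(\nu_k\sigma_k-\Lambda(\nu_k)\big)\Big).
\end{equation}
Indeed, let $\nu_k^*$ maximize $\nu\sigma_k-\Lambda(\nu)$ over $0\le\nu\le\max_l\nu_l$. The sequence $\nu^*_k$ is non-increasing, and is constant along each face of $\sC$. On $E$, the prey is at or above every vertex of $\sC$. Summation by parts then gives $\sum_k\nu_k^*(Z^0_k-\sigma_k)\ge0$. The exponential Chebyshev inequality proves \eqref{e:cheb} for $\nu^*$, and hence for $\nu$.

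{\it Step 3: choice of the weights.} Call an integer $k\in[n^\eps,n]$ marked if the concave majorant of some stopped pursuer has a face of length $k$ and increment larger than $f(k)$. A concave function increases over its first $k$ time units at least as much as over any later $k$ units. So $\sC(k)\ge f(k)$ for every marked $k$.

Let $k_1<\dots<k_r$ be the marked integers, and $k_0=0$. Take $\nu_k=\mu(\lambda_{k_i})$ for $k_{i-1}<k\le k_i$, and $\nu_k=0$ for $k>k_r$. This sequence is non-increasing and drops only after marked integers. By summation by parts, the sum in \eqref{e:cheb} does not increase when $\sC$ is replaced by $f$. By \eqref{e:fconc} and \eqref{e:TD}, it is therefore at least
\begin{equation}\label{e:cost}
\sum_{i=1}^r(k_i-k_{i-1})\,j_n(L_0/k_i).
\end{equation}

{\it Step 4: averaging.} Let $t_i=n^\eps(1+\eps)^i$, and define $m$ by $t_m\le n<t_{m+1}$. Then $m\le(2/\eps)\log n$. For $1\le i<m$, let $E_i$ be the event that $(t_i,t_{i+1}]$ contains a marked integer, and put
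$$v_i:=(t_i-t_{i-1})\,j_n(L_0/t_{i+1})\le\eps L_0.$$
On $E_i$, every point of $(t_{i-1},t_i]$ lies in an interval $(k_{l-1},k_l]$ with $k_l\le t_{i+1}$. As $j_n$ is non-decreasing, \eqref{e:cost} is at least $\sum_iv_i\1_{E_i}$.

By \eqref{e:AP}, the events $E_i$ are independent. For large $n$ we have $q^k\ge1/4$ when $k\le n$, and $\sum_{t_i<k\le t_{i+1}}1/k\ge\eps/2$. So \eqref{e:cram} gives, for large $N$,
$$
\P(E_i^c)\le\exp(-\eps N^\eps/32)\le e^{-v_i}.
$$
Consequently $u_N^Z(n)\le2^{N+m}\exp(-\sum_iv_i)$. Since $t_{i+2}-t_{i+1}=(1+\eps)^2(t_i-t_{i-1})$,
$$
\sum_{i=1}^{m-1}v_i\ge\frac1{(1+\eps)^2}\int_{t_2}^nj_n(L_0/t)\,dt
\ge\frac1{(1+\eps)^2}\int_{n^\eps}^nj_n(L_0/t)\,dt-2\eps L_0.
$$
Lemma \ref{L:comp}(ii) completes the proof. \qed

\section{Two-sided survival estimates}\label{S:7}

We can now describe the decay exponent for large $N$ and every step distribution.

\begin{thm}\label{T:final}
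Let $p_*:=\sup\{p>0:\E\Phi(X^+)^p<\infty\}\in[1,\infty]$. Then $\lim_{N\to\infty}\underline\theta_N=p_*$. If $p_*=\infty$, then \eqref{e:main} holds. In that case
$$
\lim_{N\to\infty}\frac{\underline\theta_N}{\log N}=\liminf_{n\to\infty}\kappa(n),\qquad
\lim_{N\to\infty}\frac{\overline\theta_N}{\log N}=\limsup_{n\to\infty}\kappa(n),
$$
and both limits lie in $[1/4,1]$.
\end{thm}

\pf The first assertion follows from Theorem \ref{T:mom}. Assume \M{\infty}. By Proposition \ref{P:up} and Lemma \ref{L:kappa}, it remains to bound $u_N(n)$ from below.

Fix $\eps\in(0,1/16]$ and $N$. Let $b_n$ satisfy \eqref{e:b}, and let $Z=X\wedge b_n$. Lemma \ref{L:comp} applies. We claim that, uniformly in $\lambda\le\lambda_n^*$,
\begin{equation}\label{e:omega}
D_n(\omega(\lambda))\le\big(1+4\sqrt\eps+o(1)\big)\,\sT D_n(\lambda).
\end{equation}
If $\mu(\lambda)\ge\sqrt\eps\,\lambda$, then $\mu(\lambda)\le\omega(\lambda)\le(1+\sqrt\eps)\mu(\lambda)$. In this case \eqref{e:omega} follows from Lemma \ref{L:comp}(i), \eqref{e:Hsc} and \eqref{e:TD}. Otherwise $\omega(\lambda)\le2\sqrt\eps\,\lambda$, and \eqref{e:omega} follows from \eqref{e:Tb} with $u=2\sqrt\eps$.

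Now use \eqref{e:trunc} and Proposition \ref{P:low}. For $k\le n^\eps+1$, we bound $J_\eps(L'/k)$ by $L'/k$. For larger $k$, \eqref{e:omega} bounds it by $(1+4\sqrt\eps+o(1))\,j_n(L'/k)$. Lemma \ref{L:comp}(ii) then gives, as $n\to\infty$,
$$
\frac{-\log u_N(n)}{\log n}\le\Big(1+\frac1\ell\Big)L'\Big(\eps+(1+4\sqrt\eps)\kappa(n)\Big)+6y+2+o(1).
$$
By \eqref{e:par}, $L'\sim\log N$ and $y=o(\log N)$ as $N\to\infty$. Divide this estimate and the one in Proposition \ref{P:up} by $\log N$. Letting $n\to\infty$, then $N\to\infty$, and finally $\eps\to0$, we obtain \eqref{e:main}. \qed

\begin{cor}\label{C:rv}
Suppose that $X^+$ has moments of all orders. If $\P(X<-x)$ is regularly varying with index $-\alpha$, $0\le\alpha\le2$, then
$$
\underline\theta_N\sim\overline\theta_N\sim\kappa_\alpha\log N,\qquad\kappa_\alpha=\alpha^{\alpha/(1-\alpha)}.
$$
If $\E X^2<\infty$, the same holds with the constant $1/4$. In particular, every constant in $[1/4,1]$ occurs, and the supremum of $\overline\theta_N$ over all step distributions is asymptotic to $\log N$.
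\end{cor}

\pf Condition \M{\infty} holds because $\Phi(r)\le\Phi(1)(1+r^2)$. We have
$$H(\lambda)=\lambda^2\int_0^\infty xe^{-\lambda x}\,\P(|X|>x)\,dx.$$
By Karamata's theorems, $H$ is regularly varying at $0$ with index $\alpha$ in the first case. It has index $2$ in the second. Apply Lemma \ref{L:kappa} and Theorem \ref{T:final}. The statement about the supremum follows from the case $\alpha=0$ and Theorem \ref{T:univ}. \qed

\begin{remark}\rm
(i) With positive probability the prey gains any prescribed lead before capture. Giving it a fixed initial lead therefore changes $u_N(n)$ by a factor bounded in $n$. The moment criteria and the exponents are unaffected.

(ii) By Theorem \ref{T:univ}, a finite $p$-th moment of the capture time requires at least $e^{(1-o(1))p}$ pursuers as $p\to\infty$, uniformly over step distributions. We have not optimized $N_0(p)$. Proposition \ref{P:four} shows that $N_0(1)\ge4$, and we do not know whether four pursuers suffice under \M{1} alone.

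(iii) We do not know whether the term $\log\ell$ can be removed from \eqref{e:univ}.
\end{remark}

\end{document}
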